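\documentclass[oneside,a4paper,12pt,centertags]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Propagation Speed for Weakly Well-Posed Problems]{Finite Propagation Speed for Weakly Well-Posed Hyperbolic Boundary Value Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35L50, 35A02; Secondary: 35L67}
\keywords{Finite propagation speed, weak Lopatinskii condition, loss of derivatives, local uniqueness, vortex sheets.}

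\begin{abstract}
A first order hyperbolic boundary value problem with $C^\infty$ coefficients is shown to have finite propagation speed whenever it satisfies the weak Lopatinskii condition and an energy estimate with some finite loss of tangential derivatives. The speed is bounded by that of the problems with frozen coefficients. No symmetriser is needed, and nothing is assumed about the real zeros of the Lopatinskii determinant. Characteristic boundaries of constant rank and free fronts are allowed. We deduce local uniqueness for nonlinear fronts, including supersonic vortex sheets.
\end{abstract}

\maketitle

\section{Introduction}

Consider a hyperbolic boundary value problem
\begin{equation}\label{ibvp}
Lu:=\partial_tu+\sum_{j=1}^dA_j(x)\partial_ju+A_*(x)u=f\ \text{ in }\HH,\qquad Bu=g\ \text{ on }\partial\HH,
\end{equation}
where $x=(t,x')\in\R\times\R^d$ and $\HH=\{x_d\geq0\}$. When the system is symmetric and the boundary condition is dissipative, or when the multiplicities are constant and the uniform Lopatinskii condition holds, solutions travel no faster than they do in free space. See \cite{BS}, and see \cite{Met,SW} for wider classes of problems which are well posed without loss of derivatives.

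Many problems of continuum mechanics satisfy only the \emph{weak Lopatinskii condition}. This concerns the principal part of \eqref{ibvp}, frozen at a boundary point. For $\im\tau<0$ and $\eta\in\R^{d-1}$, it requires $B$ to be a bijection on the space of values $w(0)$ of the solutions $e^{i(\tau t+\eta_1x_1+\dots+\eta_{d-1}x_{d-1})}w(x_d)$ which decay as $x_d\to\infty$. In place of an $L^2$ estimate, one then has at best
\begin{equation}\label{loss}
\|u\|_{L^2(t<T)}\leq C_T\sum_{j\leq\ell}\Big(\|\nabla_{\tan}^jLu\|_{L^2(t<T)}+\|\nabla_{\tan}^jBu\|_{L^2(\partial\HH,\,t<T)}\Big)\quad\forall u\in C^\infty_c(\HH),
\end{equation}
where $\nabla_{\tan}=(\partial_t,\partial_1,\dots,\partial_{d-1})$ and $\ell\geq0$ is an integer. Such \emph{weakly well-posed} problems were studied by Coulombel \cite{C04,C05}, and by Coulombel and Secchi \cite{CS08}, in connection with shocks and vortex sheets.

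Their propagation speed is harder to control, since waves may run along the boundary faster than any wave in the interior. Coulombel and Gu\`es \cite{CG} exhibited this for the class WR introduced in \cite{BRSZ}. Upper bounds are known when there is additional structure. Constant coefficients were treated by Sakamoto \cite{Sak}, and Benoit \cite{Ben} found the exact speed for constant coefficient problems in WR. See also Ikawa \cite{Ika} for the wave equation, and Kajitani and Wakabayashi \cite{KW} for mixed problems with Gevrey coefficients. For $C^\infty$ coefficients, the usual method is to prove the energy estimate afresh for a tilted time variable. This requires a precise description of the characteristic variety and of the zeros of the Lopatinskii determinant. To our knowledge, it has remained open whether \eqref{loss} itself is enough. We show that it is, whatever the value of $\ell$.

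In the following statement, $v(x)$ is the speed of the principal part of \eqref{ibvp} frozen at $x$, with the boundary condition included when $x\in\partial\HH$. It is a locally bounded function, defined algebraically in \eqref{speed}.

\begin{theorem}\label{thm:intro}
Let the coefficients in \eqref{ibvp} be $C^\infty$, with $A_d$ invertible on $\partial\HH$. Suppose that $\sum_j\xi_jA_j(x)$ has real eigenvalues for all $x\in\HH$ and $\xi\in\R^d$, that the weak Lopatinskii condition holds on $\partial\HH$, and that \eqref{loss} holds for some $\ell$ and all $T$. Let
\[
K=\{x\in\HH\,;\,|x'-\bar x'|<\bar v(\bar t-t)\},
\]
where $\bar v>0$ and $\bar v\geq v$ on $K\cap\{t\geq0\}$. If $u\in L^2_{\rm loc}(\HH)$ vanishes for $t<0$, and satisfies $Lu=0$ in $K$ and $Bu=0$ on $K\cap\partial\HH$, then $u=0$ in $K$.
\end{theorem}

The eigenvalues may have any multiplicities and Jordan blocks. The estimate \eqref{loss} is not required for the adjoint problem, nor for any other choice of $A_*$.

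Section~\ref{sec:main} contains a local and quantitative version, Theorem~\ref{thm:main}, which allows characteristic boundaries and additional unknowns on the boundary. We approximate the problem, with error $O(h^\infty)$ at frequencies below $1/(2h)$, by an analytic one which stays invertible after conjugation by exponential weights in position and in frequency. Its solutions are confined to the right cone, but at first they could be exponentially large. The estimate \eqref{loss} then bounds them, because a loss of $\ell$ derivatives costs only a power of $h$. The control of the symbol at complex positions through Taylor polynomials comes from the Gevrey theory begun by Bronshtein \cite{Bro}; see also \cite{KW,CNR}. The analytic continuation in the weights is the method of Combes and Thomas \cite{CT}.

Section~\ref{sec:special} gives examples, and shows that the speed is optimal for constant coefficients. In Section~\ref{sec:app}, we prove that two smooth fronts which agree on one side of a spacelike hypersurface agree near it, provided the linearisation at one of them satisfies our hypotheses. For supersonic vortex sheets, this localises in space the uniqueness theorem of \cite{CS09}.

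\section{Notation}\label{sec:notation}

We write $x=(x_0,\dots,x_d)=(z,s)$ with $z\in\R^d$, $t=x_0$ and $s=x_d$. The standard basis is $e_0,\dots,e_d$, and $\theta'=(\theta_0,\dots,\theta_{d-1})$ for $\theta\in\C^{d+1}$. We set $D=-i\nabla_z$ and $Q_\rho=\{x\in\HH\,;\,|x|_\infty<\rho\}$.

The unknown is a pair $U=(u,\varphi)$, where $u:\HH\to\C^N$ and $\varphi:\partial\HH\to\C^r$. The case $r=0$ is allowed. We consider $PU=(Lu,\cB U)$, where
\[
Lu=\sum_{j=0}^dA_j\partial_ju+A_*u,\qquad \cB U=Bu_1|_{s=0}+\sum_{j=0}^{d-1}b_j\partial_j\varphi+b_*\varphi .
\]
The coefficients are $C^\infty$ matrices, and $\cB U$ takes values in $\C^m$. Near the boundary, $A_d=\mathrm{diag}(I_{N_1},0)$ with $0\leq N_1\leq N$, and $u=(u_1,u_2)$ is the corresponding splitting. A problem in which $A_d$ has constant rank near $\partial\HH$, and $\ker A_d\subset\ker B$, takes this form locally after multiplication by smooth invertible matrices. Put
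\[
X_0=L^2(\R_+,\C^N)\oplus\C^r,\quad X=\{(u,\varphi)\in X_0\,;\,u_1\in H^1(\R_+)\},\quad Y=L^2(\R_+,\C^N)\oplus\C^m .
\]
For a Hilbert space $Z$, we denote by $H^k(Z)$ the Sobolev space of $Z$-valued functions of $z\in\R^d$, and by $H^k_T(Z)$ the same space over $\{t<T\}$. A function on $\HH$ multiplies the second component of a pair by its boundary values. Supports of pairs, and their $L^2$ norms on subsets of $\HH$, are understood accordingly. If $U\in L^2_{\rm loc}$ and $Lu=0$ for $s>0$, then $U$ is locally in $H^{-1}(X)$, so $\cB U$ is defined.

Let $A(x,\zeta)=\sum_{j\leq d}\zeta_jA_j(x)$, with blocks $A^{jk}$, and let $b(z,\zeta)=\sum_{j<d}\zeta_jb_j(z)$. Our first hypothesis at a point $p\in\HH$ is hyperbolicity.
\begin{itemize}
\item[(H1)] $\det A(x,\xi-ie_0)\neq0$ for all $\xi\in\R^{d+1}$ and all $x$ near $p$. If $p\in\partial\HH$, then $A^{22}(p,e_0)$ is invertible.
\end{itemize}
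The last condition says that $0$ is not a defective eigenvalue of $A_0^{-1}A_d$. It is automatic for symmetric hyperbolic systems, and void when $N_1=N$.

We suppress $x$ when it is fixed. Let $\Gamma^0_x$ be the component of $e_0$ in $\{\theta\in\R^{d+1}\,;\,\det A(\theta)\neq0\}$. By G\aa rding's theorem \cite[Section 8.7]{Hor}, it is an open convex cone, and $\det A$ has no zeros in the tube $\R^{d+1}-i\Gamma_x^0$. Near a boundary point, Hurwitz's theorem gives the same for $\det A^{22}(\zeta)=\lim_{\tau\to+\infty}\tau^{-N_1}\det A(\zeta+\tau e_d)$. Define
\[
G(\zeta)=A^{11}-A^{12}(A^{22})^{-1}A^{21},\quad\text{so that}\quad\det A(\zeta+\tau e_d)=\det A^{22}(\zeta)\det(G(\zeta)+\tau).
\]
Thus $G(\zeta)$ has no real eigenvalues for $\zeta$ in the tube, and the eigenvalues of $G(\theta)$ are real and non-zero for $\theta\in\Gamma^0_x$. Let $E(\zeta)$ be the spectral subspace of $G(\zeta)$ for the lower half-plane. It depends holomorphically on $\zeta$ in the tube. At a boundary point, define
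\[
\Lambda(\zeta):E(\zeta)\oplus\C^r\to\C^m,\qquad(w,\varphi)\mapsto Bw+ib(\zeta)\varphi .
\]
The other two hypotheses are the weak Lopatinskii condition and the energy estimate.
\begin{itemize}
\item[(H2)] If $p\in\partial\HH$, then $\Lambda(x,\xi-ie_0)$ is bijective for all $\xi\in\R^{d+1}$ and all $x\in\partial\HH$ near $p$.
\item[(H3)] There are an integer $\ell\geq0$ and a neighbourhood $\mathcal O$ of $p$ in $\HH$ such that, for each $T>t(p)$ close to $t(p)$,
\[
\|U\|_{H^0_T(X_0)}\leq C_T\|PU\|_{H^\ell_T(Y)}\qquad\forall U\in C^\infty_c(\mathcal O).
\]
\end{itemize}
By density, (H3) extends to all $U\in H^{\ell+1}(X)$ with compact support in $\mathcal O$.

The cone $\Gamma_x$ is defined to be $\Gamma_x^0$ at an interior point. At a boundary point, it is the component of $e_0$ in $\{\theta\in\Gamma^0_x\,;\,\Lambda(x,-i\theta)\text{ is bijective}\}$. The \emph{frozen speed} is
\begin{equation}\label{speed}
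v(x)=\inf\{v>0\,;\,(1,\eta)\in\Gamma_x\text{ whenever }\eta\in\R^d,\ |\eta|<1/v\}.
\end{equation}
It is locally bounded, since the conditions on $(x,\theta)$ are open.

\section{The Main Result}\label{sec:main}

Our main theorem transfers the estimate (H3), with the same loss, from the time function $t$ to the other directions in the cone.

\begin{theorem}\label{thm:main}
Suppose that {\rm(H1)--(H3)} hold at $p=0\in\partial\HH$. Let $\Theta\subset\Gamma_p$ be compact and non-empty, and put $\phi(x)=\max_{\theta\in\Theta}\theta\cdot x$. There exist $\delta,C>0$ with the following property. Let $k\geq0$ and $\alpha\in\R$, and let $U\in H^{-k}(X)$ and $f\in H^\ell(Y)$ have compact supports in $Q_\delta$. If $PU=f$ in $\{\phi<\alpha\}$, then
\[
\|U\|_{L^2(\phi<\alpha)}\leq C\|f\|_{H^\ell(Y)}.
\]
\end{theorem}

\begin{remark}
No bound is imposed on $PU$ where $\phi\geq\alpha$. Moreover, $U$ may be a distribution in $z$, although (H3) concerns only smooth functions.
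\end{remark}

The hypotheses of the theorem are in force until its proof is complete. The first lemma belongs to the constant coefficient theory; compare \cite{Sak}. We prove it in our setting by the argument of G\aa rding \cite{Gar}.

\begin{lemma}\label{lem:cone}
The map $\Lambda(p,\xi-i\mu e_0-i\nu\theta)$ is bijective for all $\xi\in\R^{d+1}$, $\mu>0$, $\nu\geq0$ and $\theta\in\Gamma_p$. The cone $\Gamma_p$ is convex.
\end{lemma}

\begin{proof}
Join $e_0$ to $\theta$ by a path $(\theta_\tau)_{0\leq\tau\leq1}$ in $\Gamma_p$. Put $\zeta_0=\xi-i\mu e_0$ and $\zeta=\zeta_0+\omega\theta_\tau$, where $\im\omega\leq0$. Then $\zeta$ lies in the tube over $\Gamma_p^0$. By (H2) and homogeneity, $\Lambda(\zeta)$ is bijective when $\omega$ is real, and also when $\tau=0$.

For large $|\omega|$, let $E_+(\omega)$ be the spectral subspace of $G(\theta_\tau+\zeta_0/\omega)=\omega^{-1}G(\zeta)$ for the right half-plane. It converges to $E(-i\theta_\tau)$ as $|\omega|\to\infty$, uniformly in $\tau$. We have $E(\zeta)=E_+(\omega)$ when $\omega=-i|\omega|$. This persists for all large $\omega$ with $\im\omega\leq0$, since no eigenvalue of $G(\zeta)$ crosses the real axis. Hence $(w,\varphi)\mapsto\Lambda(\zeta)(w,\varphi/(i\omega))$ is a small perturbation of $\Lambda(-i\theta_\tau)$, and is bijective.

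The values of $\omega$ at which $\Lambda(\zeta)$ is singular are therefore non-real and uniformly bounded. The set of $\tau$ for which such a value exists is closed by compactness. It is open by Hurwitz's theorem, applied to the determinant of $\Lambda$ in a local frame. It does not contain $0$, so it is empty. This proves the first assertion.

Given $\theta^1,\theta^2\in\Gamma_p$, we have $\theta^1-\mu e_0\in\Gamma_p$ for small $\mu$, so $\Lambda(\xi-i\theta^1)$ is bijective for all real $\xi$. The argument can thus be repeated with $\theta^1$ in place of $e_0$. It shows that the segment from $\theta^1$ to $\theta^2$ lies in $\Gamma_p$.
\end{proof}

Let $\ba=(A_0,\dots,A_{d-1},B,b_0,\dots,b_{d-1})$ denote a list of matrices, in which the $A_j$ may be bounded functions of $s$. Write $\ba(x)$ for the constant list obtained by freezing $P$ at $x$. For $\zeta\in\C^{d+1}$, define $P(\ba,\zeta):X\to Y$ by
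\[
P(\ba,\zeta)(u,\varphi)=\big(A_du'+iA(\zeta)u,\ Bu_1(0)+ib(\zeta)\varphi\big).
\]
Let $L(\ba,\zeta)$ be its first component, acting between the corresponding spaces on the whole line.

Suppose that $\ba$ is constant and satisfies (H1), and that $\zeta$ lies in its tube. The equation $A_du'+iA(\zeta)u=f$ is equivalent to
\[
u_1'+iGu_1=f_1-A^{12}(A^{22})^{-1}f_2,\qquad u_2=-(A^{22})^{-1}(if_2+A^{21}u_1).
\]
The Fourier transform in $s$ shows that $L(\ba,\zeta)$ is invertible. For bounded $\ba$ and $\zeta$, the inverse is bounded by a polynomial in
\[
n(\ba,\zeta)=|(A^{22})^{-1}|+\sup_{\tau\in\R}\,(1+|\tau|)|(G+\tau)^{-1}|.
\]
The $L^2$ solutions of the homogeneous equation on $\R_+$ are $u_1=e^{-isG}w$ with $w\in E(\zeta)$, and they have Fourier transform $-i(G+\tau)^{-1}w$. Hence $P(\ba,\zeta)$ is invertible whenever $\Lambda(\zeta)$ is, with inverse bounded by a polynomial in $n+|\Lambda^{-1}|$.

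\begin{lemma}\label{lem:ray}
Given $R>0$, there exist $C>0$ and an integer $M\geq1$ such that
\[
\|L(\ba(x),\xi-i\mu e_0)^{-1}\|\leq C\mu^{-M}
\]
for all $x\in\HH$ near $p$, real $|\xi|\leq R$ and $0<\mu\leq2$. The same bound holds for $P(\ba(x),\xi-i\mu e_0)^{-1}$ when $x\in\partial\HH$.
\end{lemma}

\begin{proof}
Take a closed ball of constant lists about $\ba(p)$, so small that throughout it $A_0$ and $A^{22}(e_0)$ are invertible, $G(-ie_0)$ has no real eigenvalue, and $\Lambda(-ie_0)$ is bijective. Let $S_1$ consist of the lists in this ball which satisfy (H1), and $S_2$ of those which also satisfy (H2).

Both sets are closed. Indeed, for a limit list and a fixed real $\xi$, Hurwitz's theorem shows that $A(\xi+\tau e_0)$ is singular either for all $\tau$ with $\im\tau<0$ or for none. It is not singular when $i\tau$ is large and positive. The same reasoning then applies to $\Lambda(\xi+\tau e_0)$.

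By the Tarski--Seidenberg theorem, $S_1$, $S_2$, $n$ and $|\Lambda^{-1}|$ are semi-algebraic. Here we use that $w\in E$ if and only if $\prod_{j=1}^{N_1}(G-\tau_j)w=0$ for some $\tau_j$ with $\im\tau_j<0$. The supremum of $n(\ba,\xi-i\mu e_0)$ over the compact set $S_1\times\{|\xi|\leq R\}$ is thus a locally bounded semi-algebraic function of $\mu\in(0,2]$. Such a function is $O(\mu^{-M'})$ for some $M'$; see \cite[Appendix A.2]{Hor}. The same applies to $|\Lambda^{-1}|$ on $S_2$.
\end{proof}

We now fix some constants. Choose a compact convex set $\Theta_1\subset\Gamma_p$ which contains $\Theta$ and a neighbourhood of $e_0$, and a compact neighbourhood $\Theta_2\subset\Gamma_p$ of $\Theta_1$. Choose $\eta\in(0,1]$ such that $\Theta_2-2\eta e_0\subset\Gamma_p$ and $e_0\pm\eta e_j\in\Theta_1$ for $0\leq j\leq d$. Let $M$ be given by Lemma~\ref{lem:ray} for $R=4+\max_{\Theta_2}|\theta|$. By Lemma~\ref{lem:cone}, $P(\ba(p),\zeta)$ is invertible on the compact set
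\[
\mathcal Z=\{\xi-i\mu e_0-i\nu(\theta-2\eta e_0)\,;\,|\xi|\leq R,\ \eta\leq\mu\leq4,\ 0\leq\nu\leq1,\ \theta\in\Theta_2\}.
\]
There is therefore $\eps_0>0$ such that
\begin{equation}\label{compact}
\|P(\ba,\zeta)^{-1}\|\leq C\quad\text{whenever }\zeta\in\mathcal Z\text{ and }\|\ba-\ba(p)\|_\infty\leq2\eps_0 .
\end{equation}

Take $\rho<1$ so small that Lemma~\ref{lem:ray} applies in $Q_{2\rho}$, that $|\ba(x)-\ba(p)|\leq\eps_0$ there, and that $Q_{2\rho}\subset\mathcal O$. Fix $\beta\in C^\infty_c(Q_\rho)$ with $0\leq\beta\leq1$ and $\beta=1$ on $Q_{\rho/2}$. We compose the coefficients of $P$ with $x\mapsto\beta(x/2)x$. This leaves them unchanged in $Q_\rho$. They are now bounded on $\HH$ with all their derivatives, and the first two properties hold at every point.

For small $h>0$, put
\[
\sigma=h^{1/(8M)},\qquad\gamma=\sigma/h .
\]
Note that $\gamma=o(1/h)$, and that both $e^{C\sigma\gamma}$ and any power of $1/h$ are $e^{o(\gamma)}$. For each coefficient $a$, let $a^h=\chi(\sigma D)a$, where $\chi\in C^\infty_c(\R^d)$ equals $1$ near $0$. Then $a^h-a$ is $O(h^\infty)$ with all its derivatives. Moreover, $a^h$ is entire in $z$, and each of its derivatives is bounded on $|\im z|\leq\sigma$, uniformly in $h$. Let $P^h$ be the operator with coefficients $a^h$. Let $\ba[z]$ be the list with entries $s\mapsto A_j(z,hs)$, $B(z)$ and $b_j(z)$, and define $\ba^h[z]$ likewise.

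\begin{lemma}\label{lem:symbol}
There exists $c\in(0,1]$ such that, for small $h$,
\[
\|P(\ba^h[z+i\sigma y],\xi-i\nu\theta)^{-1}\|\leq Ch^{-1/4}
\]
whenever $z,y,\xi$ are real, $|y|\leq c$, $|\xi|\leq3$, $\sigma\leq\nu\leq1$ and $\theta\in\Theta_2$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{rayslow}
\|P(\ba[z],\xi-i\mu e_0)^{-1}\|\leq C\mu^{-M}\qquad(z\in\R^d,\ |\xi|\leq R,\ \eta\sigma^2\leq\mu\leq2).
\end{equation}
Call this operator $S$. Take $\psi_j(s)=\psi(h^{1/2}s-j)$, with $0\leq\psi\in C_c^\infty(-1,1)$ and $\sum_{j\geq0}\psi_j^2=1$ on $[0,\infty)$. Let $S_0=P(\ba(z,0),\xi-i\mu e_0)$, and $S_j=L(\ba(z,jh^{1/2}),\xi-i\mu e_0)$ for $j\geq1$. Both $S\psi_j-\psi_jS_j$ and $\psi_jS-S_j\psi_j$ multiply $u$ by a matrix of size $O(h^{1/2})$ supported in $\supp\psi_j$. By Lemma~\ref{lem:ray}, $\sum_j\psi_jS_j^{-1}\psi_j$ has norm $O(\mu^{-M})$, and inverts $S$ on both sides up to $O(h^{1/2}\mu^{-M})=O(h^{1/4})$. This proves \eqref{rayslow}.

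Now fix $z,y,\xi,\nu,\theta$ as in the statement. Let $\ba_\omega$ be the Taylor polynomial of degree $2M$ at $\omega=0$ of $\omega\mapsto\ba[z+\omega\sigma y/\nu]$. On the half-disc $\{|\omega|\leq1,\ \im\omega\geq0\}$, and for $\eta\sigma^2\leq\mu\leq1$, consider
\[
F_\mu(\omega)=P(\ba_\omega,\zeta),\qquad\zeta=\xi-\omega\theta-i(\mu+\eta\omega^2)e_0 .
\]
Here $|\re\zeta|\leq R$ and $-\im\zeta=(\im\omega)(\theta-2\eta e_0)+\mu'e_0$, where
\[
\mu+\eta|\omega|^2\leq\mu'=\mu+\eta\re(\omega^2)+2\eta\im\omega\leq4 .
\]
Thus $\zeta\in\mathcal Z$ when $|\omega|=1$ or $\mu=1$. For small $c$ we have $\|\ba_\omega-\ba(p)\|_\infty\leq2\eps_0$, so \eqref{compact} gives $\|F_\mu(\omega)^{-1}\|\leq C$ in these two cases. When $\omega$ is real,
\[
\|\ba_\omega-\ba[z+\omega\sigma y/\nu]\|_\infty\leq C(c|\omega|)^{2M+1}\leq C'c\,(\mu+\eta\omega^2)^M .
\]
For small $c$, \eqref{rayslow} then gives $\|F_\mu(\omega)^{-1}\|\leq C\mu^{-M}$.

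If $F_\mu$ is invertible on the whole half-disc, the maximum principle extends this last bound to the half-disc. We know that $F_1$ is invertible there, and $F_\mu$ is Lipschitz in $\mu$. The method of continuity therefore gives invertibility, with the bound $C\mu^{-M}$, for all $\mu\geq\eta\sigma^2$.

Take $\omega=i\nu$ and $\mu=\eta\nu^2$. Then $\zeta=\xi-i\nu\theta$, and the bound is at most $C\sigma^{-2M}=Ch^{-1/4}$. By Taylor's formula, $\ba_{i\nu}-\ba^h[z+i\sigma y]=O(\sigma^{2M+1})$. A Neumann series completes the proof.
\end{proof}

Lemma~\ref{lem:symbol} covers only bounded $\xi$. We replace the high frequencies by a damping term, using the entire function
\[
\kappa(\zeta)=(1-e^{-q})\zeta-ie^{-q}e_0,\qquad q=h^{4(\zeta\cdot\zeta-1)}\qquad(\zeta\in\C^d).
\]

\begin{lemma}\label{lem:kappa}
Fix $K>0$ and let $h$ be small. Then $\kappa$ is bounded on $|\im\zeta|\leq K\sigma$, uniformly in $h$, and $|\kappa(\zeta)-\zeta|\leq e^{-1/h}$ if in addition $|\re\zeta|\leq1/2$. For $\xi\in\R^d$ and $\theta\in\Theta_1$,
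\begin{equation}\label{form}
\big(\kappa(\xi-i\sigma\theta'),\,-i\sigma\theta_d\big)=\tilde\xi-i\nu\tilde\theta
\end{equation}
with $\tilde\xi$ real, $|\tilde\xi|\leq3$, $\sigma\leq\nu\leq1$ and $\tilde\theta\in\Theta_2$.
\end{lemma}

\begin{proof}
Let $\xi=\re\zeta$. If $|\xi|\geq2$, then $|q|\leq h^{2|\xi|^2}$, so $\kappa=-ie_0+o(1)$ uniformly, and \eqref{form} holds with $\nu=1$.

If $|\xi|\leq2$, then $\arg q=O(\sigma\log(1/h))$, so $\re q\geq|q|/2$ and $\kappa$ is bounded. If $|\xi|\leq1/2$, then $|q|\geq h^{-3}$, which gives the bound on $\kappa-\zeta$.

It remains to prove \eqref{form} for $|\xi|\leq2$. Put $g=e^{-|q|}$ and $\nu=(1-g)\sigma+g$, so that $\max(\sigma,g)\leq\nu\leq1$. If $|q|\geq4\log(1/h)$, then $|e^{-q}|$ and $g$ are at most $h^2$. Otherwise $q-|q|=o(1)$. In both cases, $e^{-q}=g+o(\nu)$. The left side of \eqref{form} is
\begin{multline*}
(1-e^{-q})\big((\xi,0)-i\sigma\theta\big)-ie^{-q}(e_0+\sigma\theta_de_d)\\
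=(1-g)(\xi,0)-i\big((1-g)\sigma\theta+ge_0\big)+o(\nu),
\end{multline*}
and $(1-g)\sigma\theta+ge_0\in\nu\Theta_1$ by convexity.
\end{proof}

In $e^{-\gamma\theta\cdot x}P^he^{\gamma\theta\cdot x}$, the derivative $\partial_j$ ($j<d$) appears as $ih^{-1}(hD_j-i\sigma\theta_j)$, to the right of its coefficient. Let $\tP_\theta:H^0(X)\to H^0(Y)$ be the bounded operator obtained by replacing each of these by $ih^{-1}\kappa_j(hD-i\sigma\theta')$. For Hilbert space valued functions of $z$, define
\[
\|F\|_\pm=\|e^{\pm c\sigma|D|_\infty}F\|_{L^2}.
\]

\begin{lemma}\label{lem:inverse}
For small $h$ and $\theta\in\Theta_1$, the operator $\tP_\theta$ is invertible. With respect to either of the norms $\|\cdot\|_\pm$, the operators $\tP_\theta$ and $\tP_\theta^{-1}$, and multiplication by the coefficients of $P^h$, are bounded by a fixed power of $1/h$. If $e^{K|x|}F\in H^0(Y)$ for every $K$, then
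\begin{equation}\label{solop}
\mathcal SF:=e^{\gamma\theta\cdot x}\tP_\theta^{-1}e^{-\gamma\theta\cdot x}F
\end{equation}
is independent of $\theta\in\Theta_1$.
\end{lemma}

\begin{proof}
For $w\in\C^d$ with $|\im w|\leq c\sigma$, let $\tP_{\theta,w}$ be $\tP_\theta$ with its coefficients evaluated at $z+w$. Replace $s$ by $hs$ and $\varphi$ by $h\varphi$, and multiply the interior equation by $h$. This changes norms only by powers of $h$. Apart from the terms containing $A_*$ and $b_*$, which are now $O(h)$, we obtain an operator
\[
S=\sum_ja_j(z)m_j(hD)\quad\text{with symbol}\quad P\big(\ba^h[z+w],(\kappa(\xi-i\sigma\theta'),-i\sigma\theta_d)\big).
\]
The sum is finite, and the $a_j(z):X\to Y$ are uniformly bounded and Lipschitz in $z$. The $m_j$ are bounded scalar functions, with Lipschitz constants $O(1/\sigma)$ by Cauchy's estimate. By Lemmas~\ref{lem:symbol} and \ref{lem:kappa} and Plancherel's theorem, the multipliers $S_y=\sum_ja_j(y)m_j(hD)$, $y\in\R^d$, have inverses of norm $O(h^{-1/4})$.

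Let $\psi_y(z)=h^{-d/4}\psi(h^{-1/2}(z-y))$, where $\psi\in C_c^\infty(\R^d)$ is real and $\|\psi\|_2=1$. We have $\|[m_j(hD),e^{i\xi\cdot z}]\|\leq Ch|\xi|/\sigma$. Expanding $\psi_y$ in exponentials and using Plancherel's theorem in $y$, we obtain
\[
\int\|[m_j(hD),\psi_y]V\|^2dy\leq C(h/\sigma)^2\|\nabla\psi_0\|_2^2\,\|V\|^2\leq Ch^{3/4}\|V\|^2 .
\]
Also $a_j(z)-a_j(y)=O(h^{1/2})$ on $\supp\psi_y$. The same bound therefore holds with $\psi_yS-S_y\psi_y$ or $(S\psi_y-\psi_yS_y)^*$ in place of the commutator. As $\int\psi_y^2\,dy=1$, the operator $\int\psi_yS_y^{-1}\psi_y\,dy$ has norm $O(h^{-1/4})$, and inverts $S$ on both sides up to $O(h^{3/8-1/4})$. Hence $\tP_{\theta,w}$ is invertible, with inverse bounded by a power of $1/h$.

The inverse is holomorphic in $w$, and equals $e^{iw\cdot D}\tP_\theta^{-1}e^{-iw\cdot D}$ for real $w$. Tested on functions whose Fourier transforms have compact support, this identity extends to $w=\pm ic\sigma e_j$. So $\tP_\theta^{-1}$ has the stated bound with each of the weights $e^{\pm c\sigma D_j}$. It then has the bound with their maximum, which gives $\|\cdot\|_+$. The same holds for its adjoint, which gives $\|\cdot\|_-$ by duality. This reasoning also applies to $\tP_\theta$ and to the coefficients.

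Finally, $\tP_\theta$ is defined for complex $\theta$ with $\re\theta\in\Theta_1$. It is holomorphic in $\theta$, and $\tP_{\theta+i\vartheta}=e^{-i\gamma\vartheta\cdot x}\tP_\theta e^{i\gamma\vartheta\cdot x}$ for real $\vartheta$. When paired with a test function, the right side of \eqref{solop} is thus holomorphic in $\theta$ and independent of $\im\theta$. It is therefore constant.
\end{proof}

Up to this point (H3) has not been used, and $\mathcal SF$ might be as large as $e^{\gamma t}$. We choose the remaining constants, independently of $h$, as follows. Take $\lambda>0$ so small that $8\lambda\sqrt d\leq1$ and $\eps:=c\lambda\leq\eta\rho/8$. Let $K=2\max_{\Theta_1}|\theta|_1$. Take $0<\delta<T<\rho/2$ such that (H3) holds for $T$ and
\begin{equation}\label{small}
T+K\delta\leq\eps/3 .
\end{equation}

Let $\Pi=\varpi(hD)$, where $\varpi$ is the convolution of the indicator function of $\{|\xi|_\infty\leq2\lambda\}$ with $(2\pi h)^{-d/2}e^{-|\xi|^2/2h}$. The kernel of $\Pi$ has Gaussian decay, and $e^{-\gamma\theta\cdot x}\Pi=\varpi(hD-i\sigma\theta')e^{-\gamma\theta\cdot x}$. For real $\xi$ and $\theta\in\Theta_1$, we have $0\leq\varpi(\xi)\leq1$ and
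\begin{equation}\label{gauss}
\begin{split}
|\varpi(\xi-i\sigma\theta')|&\leq e^{o(\gamma)}e^{-(|\xi|_\infty-2\lambda)_+^2/2h},\\
|1-\varpi(\xi-i\sigma\theta')|&\leq e^{o(\gamma)}e^{-(2\lambda-|\xi|_\infty)_+^2/2h}.
\end{split}
\end{equation}
By Lemma~\ref{lem:kappa}, the operator
\[
\mathcal R=\tP_{e_0}-e^{-\gamma t}P^he^{\gamma t}
\]
is a finite sum of coefficients of $P^h$ times multipliers $m(hD)$, where
\begin{equation}\label{rem}
|m(\xi)|\leq Ch^{-1}(1+|\xi|),\qquad|m(\xi)|\leq h^{-1}e^{-1/h}\ \text{ if }|\xi|_\infty\leq4\lambda .
\end{equation}

\begin{lemma}\label{lem:stable}
Let $F\in H^{-k}(Y)$ have compact support in $Q_\delta$, and let $W=\mathcal S\Pi F$. For small $h$,
\[
\|\beta W\|_{H^0_T(X_0)}\leq C\|\Pi F\|_{H^\ell(Y)}+C_ke^{-\eps\gamma}\|F\|_{H^{-k}(Y)},
\]
where $C$ is independent of $k$.
\end{lemma}

\begin{proof}
We may assume that $\|F\|_{H^{-k}(Y)}=1$. Call a function \emph{negligible} if it is $O(e^{-\eps\gamma})$ in $H^j_T(X)$, or in $H^j_T(Y)$ as appropriate, for every $j$. Since $c\sigma|D|_\infty=c\gamma|hD|_\infty$, Lemma~\ref{lem:inverse} and \eqref{gauss} give
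\begin{equation}\label{weighted}
\|e^{-\gamma\theta\cdot x}W\|_+\leq e^{(2\eps+K\delta+o(1))\gamma}\qquad\forall\theta\in\Theta_1 .
\end{equation}

If $t<T$ and $|x|_\infty\geq\rho/2$, then $\theta\cdot x\leq T-4\eps$ for one of the covectors $\theta=e_0\pm\eta e_j$. By \eqref{weighted} and \eqref{small}, $(1-\beta)W$ and $[P^h,\beta]W$ are negligible.

Next, write $e^{-\gamma t}W=V_0+V_1$, where $V_0$ contains the frequencies with $|hD|_\infty\leq4\lambda$ and $V_1$ contains the others. By \eqref{weighted} and \eqref{small} again, $e^{\gamma t}V_1$ is negligible. Using \eqref{rem}, we see that
\[
P^hW-\Pi F=-e^{\gamma t}\mathcal R(V_0+V_1)
\]
is negligible as well. With $\mathcal E=\|P(\beta W)\|_{H^\ell_T(Y)}$, we thus have
\begin{equation}\label{absorb}
\mathcal E\leq C\|\Pi F\|_{H^\ell(Y)}+O(h^\infty)\|\beta W\|_{H^{\ell+1}_T(X)}+O(e^{-\eps\gamma}).
\end{equation}

The function $e^{\gamma t}V_0$ is entire in $z$, with values in $X$, and is $O(e^{C/h})$ on the polydisc of radius $4$. On the box $(-\rho,T)\times(-\rho,\rho)^{d-1}$, it therefore differs from a Taylor polynomial of degree $O(1/h)$ by $O(e^{-1/h})$, with each of its derivatives. So $\beta W$ differs from this polynomial by $O(e^{-\eps\gamma})$ in every Sobolev norm on the box. Markov's inequality in $L^2$ states that $\|g'\|_{L^2(J)}\leq C_Jn^2\|g\|_{L^2(J)}$ for polynomials $g$ of degree $n$ on a bounded interval $J$. It extends to Hilbert space valued polynomials by taking coordinates. Consequently,
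\begin{equation}\label{markov}
\|\beta W\|_{H^j_T(Z)}\leq C_jh^{-2j}\|\beta W\|_{H^0_T(Z)}+O(e^{-\eps\gamma})\qquad(Z=X_0\text{ or }X).
\end{equation}

Now (H3) gives $\|\beta W\|_{H^0_T(X_0)}\leq C\mathcal E$. The derivative $\partial_su_1$ is determined by $Lu$, $u$ and $\nabla_zu$, so \eqref{markov} with $Z=X_0$ gives
\[
\|\beta W\|_{H^0_T(X)}\leq C\mathcal E+C\|\beta W\|_{H^1_T(X_0)}\leq Ch^{-2}\mathcal E+O(e^{-\eps\gamma}).
\]
By \eqref{markov} with $Z=X$, the middle term of \eqref{absorb} is then $O(h^\infty)\mathcal E+O(e^{-\eps\gamma})$. As $\mathcal E$ is finite, we may absorb it on the left, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\langle\cdot,\cdot\rangle$ denote the inner product of $H^0(X_0)$ and its extensions by duality. Fix a smooth pair $g$ with compact support in $Q_\delta\cap\{\phi<\alpha\}$. It suffices to prove that
\begin{equation}\label{goal}
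|\langle U,g\rangle|\leq C\|f\|_{H^\ell(Y)}\|g\|_{H^0(X_0)}.
\end{equation}
Put $g_h=e^{-h|D|^2}g$, so that $\langle U,g_h\rangle\to\langle U,g\rangle$ as $h\to0$. For $\theta\in\Theta_1$, we have $c\sigma|\xi|_\infty-h|\xi|^2+h\gamma^2|\theta|^2\leq C\sigma\gamma$, and hence
\begin{equation}\label{test}
\|e^{\gamma\theta\cdot x}g_h\|_+\leq e^{o(\gamma)}\|e^{\gamma\theta\cdot x}g\|_{H^0(X_0)}.
\end{equation}
Define $J(V)=\langle\tP_{e_0}^{-1}V,e^{\gamma t}g_h\rangle$ when $\|V\|_-<\infty$. Then $\langle U,g_h\rangle=J(\tP_{e_0}e^{-\gamma t}U)$. Put $f'=PU-f$ and $F=f+(P^h-P)U$. Both are supported in a fixed compact subset of $Q_\delta$, and $F-f=O(h^\infty)$ in $H^{-k-1}(Y)$. We have
\[
\tP_{e_0}e^{-\gamma t}U=e^{-\gamma t}\Pi F+e^{-\gamma t}f'+V',\qquad V'=e^{-\gamma t}(1-\Pi)F+\mathcal Re^{-\gamma t}U,
\]
and we treat the three terms in turn.

First, $J(e^{-\gamma t}\Pi F)=\langle W,g_h\rangle$ with $W=\mathcal S\Pi F$. Outside $Q_T$, the $L^2$ norm of $e^{\gamma t}g_h$ is $O(e^{-c'/h})$ for some $c'>0$, because $\delta<T$. The norm of $e^{-\gamma t}W$ is $e^{O(\gamma)}$ by \eqref{weighted}, so this region contributes $o(1)$. On $Q_T$ we have $\beta=1$ and $t<T$. Since $\|\Pi F\|_{H^\ell(Y)}\leq\|f\|_{H^\ell(Y)}+O(h^\infty)$, Lemma~\ref{lem:stable} gives
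\[
|J(e^{-\gamma t}\Pi F)|\leq C\|f\|_{H^\ell(Y)}\|g\|_{H^0(X_0)}+o(1).
\]

Second, choose $\alpha_1<\alpha_2<\alpha$ with $\phi\leq\alpha_1$ on $\supp g$. As $\phi\geq\alpha$ on $\supp f'$, a finite partition of unity gives $f'=\sum_jf_j$, where $\theta^j\cdot x>\alpha_2$ on $\supp f_j$ for some $\theta^j\in\Theta$. Applying \eqref{solop} to mollifications of $f_j$ in $z$ and passing to the limit, we obtain
\[
J(e^{-\gamma t}f_j)=\big\langle\tP_{\theta^j}^{-1}e^{-\gamma\theta^j\cdot x}f_j,\ e^{\gamma\theta^j\cdot x}g_h\big\rangle .
\]
By Lemma~\ref{lem:inverse} and \eqref{test}, this is $O(e^{(\alpha_1-\alpha_2+o(1))\gamma})$, which tends to zero.

Third, by \eqref{gauss} and \eqref{rem}, the multipliers in $V'$ are $O(e^{-c'/h})$ where $|hD|_\infty\leq\lambda$. Elsewhere they are at most $e^{o(\gamma)}(1+|D|)$, and there $c\sigma|D|_\infty\geq\eps\gamma$. Hence $\|V'\|_-\leq e^{(-\eps+K\delta+o(1))\gamma}$. By Lemma~\ref{lem:inverse} and \eqref{test}, $|J(V')|\leq e^{(-\eps+2K\delta+o(1))\gamma}$, which tends to zero by \eqref{small}. Letting $h\to0$, we obtain \eqref{goal}.
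\end{proof}

A uniqueness theorem of Holmgren type follows.

\begin{theorem}\label{thm:unique}
Suppose that {\rm(H1)--(H3)} hold at $p\in\HH$. Let $\psi$ be a real $C^1$ function with $\psi(p)=0$ and $d\psi(p)\in\Gamma_p$. If $U$ is an $L^2$ solution of $PU=0$ near $p$ which vanishes where $\psi<0$, then $U=0$ near $p$.
\end{theorem}

\begin{proof}
Suppose first that $p=0\in\partial\HH$, and let $\theta=d\psi(p)$. Let $\Theta\subset\Gamma_p$ be a closed ball with centre $\theta$ and radius $2\eta_0>0$. Then $\phi(x)=\theta\cdot x+2\eta_0|x|$, and near $p$ we have
\begin{equation}\label{lens}
\phi(x)\geq\eta_0|x|\qquad\forall x\in\supp U .
\end{equation}
Let $\beta_0$ be a smooth function with small support, equal to $1$ near $p$. Then $\beta_0U\in H^{-1}(X)$. By \eqref{lens}, $P(\beta_0U)=[P,\beta_0]U$ vanishes in $\{\phi<\alpha\}$ for some $\alpha>0$. Theorem~\ref{thm:main} with $f=0$ shows that $\beta_0U=0$ there.

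For an interior point, introduce a further variable $s\geq0$ on which nothing depends, and treat all of $x$ as tangential. This is a boundary problem with $N_1=r=m=0$. Hypothesis (H2) is trivial, (H3) follows by integrating in $s$, and the cone is $\Gamma_p\times\R$. The first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
After multiplying $L$ by $A_d^{-1}$ near the boundary, we have (H1)--(H3) at every point, with $N_1=N$ and $r=0$. Suppose that $x^*\in K\cap\supp u$. Put
\[
\psi(x)=t+\big(\eps^2+|x'-\bar x'|^2/\bar v^2\big)^{1/2},
\]
with $\eps>0$ so small that $\psi(x^*)<\bar t$. The set $\{x\in\supp u\,;\,\psi(x)\leq\psi(x^*)\}$ is a compact subset of $K\cap\{t\geq0\}$. Let $p$ be a point of it at which $\psi$ is least. We have $d\psi(p)\in\Gamma_p$ by \eqref{speed}. Theorem~\ref{thm:unique}, applied to $\psi-\psi(p)$, shows that $p\notin\supp u$, which is a contradiction.
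\end{proof}

\begin{remark}
The same proof gives the conclusion of Theorem~\ref{thm:intro} for every $P$ as in Section~\ref{sec:notation} which satisfies (H1)--(H3) on $K\cap\{t\geq0\}$.
\end{remark}

\section{Some Special Cases}\label{sec:special}

We now describe problems to which the results apply, and examine the sharpness of the speed and the role of the hypotheses.

\medskip
\noindent\textbf{Case I.}\quad
Coulombel \cite{C05} considers symmetric hyperbolic systems whose boundary matrix has constant rank. He assumes that the problem and a dual problem satisfy an exponentially weighted estimate with the loss of one tangential derivative, for all zero order terms. He proves that data in $H^1_T(Y)$ which vanish in the past give a unique $L^2$ solution on $\{t<T\}$, bounded in terms of these data. This conclusion is (H3) with $\ell=1$. Thus every problem covered by that theorem, with smooth coefficients and satisfying the weak Lopatinskii condition, propagates with speed at most $v$. For problems in the class WR, (H1) and (H2) are part of the definition.

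As an example of the cone, take the acoustic system $\partial_t\pi+\operatorname{div}w=0$, $\partial_tw+\nabla\pi=0$ in $\{x_2>0\}\subset\R^2$, with the boundary condition $w_2=k(z)\pi$, where $0<k<1$. A mode $e^{\tau t+i\xi x_1-\omega x_2}$ has $\omega^2=\tau^2+\xi^2$, and it satisfies the boundary condition when $\omega=k\tau$. This is impossible for $\re\tau>0$ and real $\xi$, so (H2) holds. Taking $\tau=\theta_0$ and $i\xi=\theta_1$, we find that at a boundary point
\[
\Gamma_x=\big\{\theta\,;\,\theta_0>|(\theta_1,\theta_2)|,\ |\theta_1|<(1-k^2)^{1/2}\theta_0\big\},\qquad v=(1-k^2)^{-1/2}.
\]
The interior speed is $1$.

\medskip
\noindent\textbf{Case II.}\quad
Let $P$ have constant coefficients and no zero order terms, and let $p=0\in\partial\HH$. Suppose that $\theta=(1,\eta)\in\partial\Gamma_p$. Take $g\in C^\infty(\R)$ with $g=0$ on $(-\infty,0]$ and $g'>0$ on $(0,\infty)$.

If $\theta\notin\Gamma_p^0$, then $A(\theta)w=0$ for some $w\neq0$, and $g(\theta\cdot x)w$ solves the interior equation. If $\theta\in\Gamma_p^0$, then $\Lambda(-i\theta)$ has a non-zero null vector $(w,\varphi_0)$. In this case
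\[
u_1=g'\big(\theta\cdot x-sG(\theta)\big)w,\qquad u_2=-A^{22}(\theta)^{-1}A^{21}(\theta)u_1,\qquad\varphi=g(\theta'\cdot z)\varphi_0
\]
solves $PU=0$. It vanishes where $\theta\cdot x<0$, because $w$ lies in the spectral subspace of $G(\theta)$ for its positive eigenvalues, and its support contains $p$.

In either case, local uniqueness fails across $\{\theta\cdot x=0\}$. When $v(p)>0$, we may take $|\eta|=1/v(p)$, so the speed in Theorem~\ref{thm:intro} cannot be lowered.

\medskip
\noindent\textbf{Case III.}\quad
Neither (H2) nor (H3) can be omitted. Let $d=2$ and $L=\partial_s-\partial_t$, which needs no boundary condition, and add the boundary equations $\partial_t\varphi_1=\partial_1\varphi_2$ and $\partial_1\varphi_1=\varphi_2$. Then (H1) and (H3) hold, and (H2) fails only for $\xi_1=0$. The speed is infinite, since $\varphi_1$ solves the heat equation.

On the other hand, Colombini, Jannelli and Spagnolo \cite{CJS} found smooth $a\geq0$ and $b$ such that $\partial_t^2u-a(t)\partial_1^2u+b(t,x_1)u=0$ has a smooth solution which vanishes for $t<0$, but not near $t=0$. The first order system for $(u,\partial_tu,\partial_1u)$ satisfies (H1).

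\section{Local Uniqueness for Nonlinear Fronts}\label{sec:app}

The difference of two solutions of a nonlinear problem solves the linearised problem up to a quadratic error. Theorem~\ref{thm:main} has the same region on both sides of the estimate, and this allows such errors to be removed despite the loss of derivatives.

\begin{theorem}\label{thm:nonlinear}
Suppose that {\rm(H1)--(H3)} hold at $p\in\partial\HH$. Let $\psi$ be as in Theorem~\ref{thm:unique}, with $\partial_t\psi(p)>0$, and with $\partial_s\psi(p)\geq0$ if $r>0$. Let $U$ be $C^\infty$ near $p$ and vanish where $\psi<0$. Suppose that, for some $n$,
\begin{equation}\label{quad}
|Lu(z,s)|\leq C\mathcal N(z,s)^2,\qquad|\cB U(z)|\leq C\mathcal N(z,0)^2,
\end{equation}
where $\mathcal N(z,s)=\sum_{j\leq n}\big(|\nabla^ju(z,s)|+|\nabla^j\varphi(z)|\big)$. Then $U=0$ near $p$.
\end{theorem}

\begin{proof}
Take $p=0$, and take $\phi$ and $\beta_0$ as in the proof of Theorem~\ref{thm:unique}. Replace $U$ by $\beta_0U$. Put $\Omega_\alpha=\{\phi<\alpha\}$ and $I(\alpha)=\|U\|_{L^2(\Omega_\alpha)}$. By \eqref{lens}, there is $\alpha_0\in(0,1)$ such that \eqref{quad} still holds in $\Omega_{\alpha_0}$. Since $U$ vanishes to infinite order at $p$, \eqref{lens} also gives $I(\alpha)=O(\alpha^\infty)$ as $\alpha\to0$. If $r>0$, then $(z,s)\in\Omega_\alpha$ implies $(z,0)\in\Omega_\alpha$.

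Let $0<\alpha<\alpha+\tau\leq\alpha_0$. As $\phi$ is Lipschitz, there are cut-off functions $\beta_1$ and $\beta_2$ whose derivatives of order $j$ are $O(\tau^{-j})$, and such that
\[
\beta_1=1\text{ on }\Omega_\alpha,\quad\supp\beta_1\subset\Omega_{\alpha+\tau/2},\qquad\beta_2=1\text{ on }\Omega_{\alpha+\tau/2},\quad\supp\beta_2\subset\Omega_{\alpha+\tau}.
\]
Let $n'=n+d+1$. We apply the inequality $\|w\|_{C^n}\leq C\|w\|_{L^2}^{7/8}\|w\|_{H^{8n'}}^{1/8}$ to the components of $\beta_2U$. It gives $\mathcal N\leq C\tau^{-n'}I(\alpha+\tau)^{7/8}$ on $\Omega_{\alpha+\tau/2}$. The function $f=\beta_1PU$ therefore satisfies
\[
\|f\|_{H^0(Y)}\leq C\tau^{-2n'}I(\alpha+\tau)^{7/4},\qquad\|f\|_{H^{7\ell}(Y)}\leq C\tau^{-7\ell}.
\]
Interpolation and Theorem~\ref{thm:main} now give
\[
I(\alpha)\leq C\tau^{-\nu}I(\alpha+\tau)^{3/2},\qquad\nu=2n'+\ell .
\]

Put $I_j=I(\alpha+2^{-j}\alpha)$, where $2\alpha\leq\alpha_0$. Then $I_{j+1}\leq C(2^{j+1}/\alpha)^\nu I_j^{3/2}$. For small $\alpha$ we have $C(8/\alpha)^\nu I_0^{1/2}\leq1$, and induction gives $I_j\leq4^{-\nu j}I_0$. Hence $I(\alpha)=0$.
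\end{proof}

Consider now a quasilinear system with jump conditions across an unknown hypersurface:
\begin{equation}\label{front}
\mathcal F(w):=\sum_{j=0}^dF_j(w)\partial_jw=0\ \text{ for }x_d\neq\Phi(z),\qquad\mathcal J(w^+,w^-,\nabla\Phi)=0\ \text{ for }x_d=\Phi(z).
\end{equation}
Here $F_j$ and $\mathcal J$ are smooth, and $w^\pm$ are the restrictions of $w$ to the two sides. By a \emph{smooth front}, we mean a local solution $(w,\Phi)$ for which $\Phi$ is $C^\infty$ and $w^\pm$ are $C^\infty$ up to the hypersurface. Its linearisation, written in the good unknown of Alinhac \cite{Ali}, is
\begin{equation}\label{lin}
Lu=\mathcal F'(w)u,\qquad\cB(u,\varphi)=d\mathcal J\cdot\big(u^++\varphi\,\partial_dw^+,\ u^-+\varphi\,\partial_dw^-,\ \nabla\varphi\big).
\end{equation}
We regard it as a problem for $(u^+,u^-,\varphi)$ on $\HH$, by means of any smooth changes of variable $x_d=\Phi^\pm(z,s)$ with $\Phi^\pm(z,0)=\Phi(z)$ and $\pm\partial_s\Phi^\pm>0$.

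\begin{theorem}\label{thm:front}
Let $(w,\Phi)$ be a smooth front such that \eqref{lin} can be put in the form of Section~\ref{sec:notation}, with {\rm(H1)--(H3)} holding at $p=(z_0,0)$. Let $\psi=\psi(z)$ be $C^1$, with $\psi(z_0)=0$, $\partial_t\psi(z_0)>0$ and $(d\psi(z_0),0)\in\Gamma_p$. If a smooth front $(\tilde w,\tilde\Phi)$, defined near $(z_0,\Phi(z_0))$, agrees with $(w,\Phi)$ where $\psi<0$, then the two agree near that point.
\end{theorem}

\begin{proof}
Put $\varphi=\tilde\Phi-\Phi$, $\dot w(z,x_d)=\tilde w(z,x_d+\varphi(z))-w(z,x_d)$ and $u=\dot w-\varphi\,\partial_dw$. These functions vanish where $\psi<0$, and they are smooth on each side of $\{x_d=\Phi\}$. The equation for $\tilde w$ reads
\[
\mathcal F(w+\dot w)=\sum_{j<d}\partial_j\varphi\,F_j(w+\dot w)\,\partial_d(w+\dot w).
\]
Differentiating $\mathcal F(w)=0$ gives $L\partial_dw=0$, so $L(\varphi\,\partial_dw)=\sum_{j<d}\partial_j\varphi\,F_j(w)\partial_dw$. Taylor's formula, applied to this equation and to the jump condition, now shows that $U=(u^+,u^-,\varphi)$ satisfies \eqref{quad} with $n=1$. By Theorem~\ref{thm:nonlinear}, $U=0$ near $p$.
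\end{proof}

\begin{remark}
Consider the isentropic Euler equations in two space dimensions, and a planar vortex sheet whose velocity jump exceeds $2\sqrt2$ times the sound speed. Coulombel and Secchi \cite{CS08} study \eqref{lin} at small compactly supported perturbations of this sheet, with $\Phi^\pm$ chosen so that the boundary matrix has constant rank. The system is symmetrisable and the frozen problems satisfy the weak Lopatinskii condition, so (H1) and (H2) hold. They prove that data in $H^1_T(Y)$ which vanish in the past give a unique $L^2$ solution on $\{t<T\}$, bounded in terms of these data. This is (H3) with $\ell=1$. Theorem~\ref{thm:front} therefore applies at every point where a smooth vortex sheet coincides locally with such a perturbation. No smallness or stability is required of the second solution.
\end{remark}

\end{document}
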